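\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\LL}{\mathcal L}
\newcommand{\zz}{{\zeta\bar\zeta}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Sharp estimates of the Kobayashi metric]
{Sharp estimates of the Kobayashi metric by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of F.~Bertrand's sharp boundary estimates for the Kobayashi
metric of a strictly pseudoconvex domain $D=\{\rho<0\}$ in an almost complex
manifold. Both bounds are read off from the restriction of $\rho$ to a
pseudoholomorphic disc, the lower one by the Ahlfors maximum principle and the
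upper one by Taylor's formula. No scaling is involved. The proof works in every
dimension and gives the exponent $1/2$ in the error term.
\end{abstract}
\maketitle

\section*{Introduction}

The large scale geometry of a strictly pseudoconvex domain is governed by the
behaviour of its Kobayashi metric near the boundary. In $\C^n$, the leading terms
of this metric were found by I.~Graham \cite{gra}. D.~Ma \cite{ma} bounded the
relative error by the square root of the boundary distance, up to a constant, and
S.~Fu \cite{fu} refined this result (see also \cite{ni-tr}). From estimates of
this kind Z.M.~Balogh and M.~Bonk \cite{ba-bo} deduced that such domains are
Gromov hyperbolic.

In almost complex manifolds, estimates up to a multiplicative constant are due to
H.~Gaussier and A.~Sukhov \cite{ga-su}; see also S.~Ivashkovich and J.-P.~Rosay
\cite{iv-ro}. F.~Bertrand \cite[Theorem A]{be} proved the sharp estimates in real
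dimension four, with Gromov hyperbolicity as a corollary. The corollary was
extended to higher dimensions by L.~Blanc-Centi \cite{bl} and by F.~Bertrand and
H.~Gaussier \cite{be-ga}, whose arguments avoid the sharp estimates. For the
estimates themselves we know of no proof other than the original one. Our purpose
is to give a simpler proof, which yields the following statement.

\begin{thA}
Let $D=\{\rho<0\}$ be a smooth, relatively compact, strictly $J$-pseudoconvex
domain in an almost complex manifold $(M,J)$ of any dimension, with $\rho$
normalized by $\|d\rho\|=1/2$ on $\partial D$. Set
$$G(p,v):=\left(\frac{|v_n|^2}{4\delta(p)^2}
+\frac{\LL_J\rho(\pi(p),v_t)}{2\delta(p)}\right)^{1/2}.$$
There are $C,\varepsilon_0>0$ such that, for all $p\in D$ with
$\delta(p)<\varepsilon_0$ and all $v\in T_pM$,
$$e^{-C\delta(p)^{1/2}}\,G(p,v)\le K_{(D,J)}(p,v)\le e^{C\delta(p)^{1/2}}\,G(p,v).$$
\end{thA}

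Here $M$ carries a Riemannian metric with norm $\|\cdot\|$, the number $\delta(p)$
is the distance from $p$ to $\partial D$, and $\pi(p)$ is the nearest boundary
point. The splitting $v=v_t+v_n$ at $\pi(p)$ is described in
Subsection~\ref{ss:split}, and the normalization of $\rho$ in
Remark~\ref{r:norm}. Bertrand's theorem is the case $\dim M=4$, with an
unspecified exponent $s>0$ in place of $1/2$.

We obtain Theorem A from a comparison which involves neither $\pi$ nor the
splitting. Write $\partial\rho(p,v):=\frac12\big(d_p\rho(v)-i\,d_p\rho(Jv)\big)$.

\begin{thB}
Let $D$ be as above, and let $\rho$ be a smooth defining function which is
$J$-plurisubharmonic on $D$ and strictly so near $\partial D$. Set
$$F(p,v):=\left(\frac{|\partial\rho(p,v)|^2}{\rho(p)^2}
+\frac{\LL_J\rho(p,v)}{4|\rho(p)|}\right)^{1/2}.$$
There is $C>0$ such that, for all $p\in D$ close enough to $\partial D$ and all
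$v\in T_pM$,
$$e^{-C|\rho(p)|}\,F(p,v)\le K_{(D,J)}(p,v)\le F(p,v)+C\|v\|.$$
\end{thB}

In $\C^n$ this way of writing the estimate is Fu's, whose upper bound is finer in
tangential directions.

The proof in \cite{be} transforms the domain. It puts $J$ in a diagonal form
special to dimension four, establishes a sharp localization principle, truncates
$J$, and rescales a piece of $D$ to almost a ball while controlling the
$\mathcal C^1$ norm of the structure. We need none of these steps, because we only
study the function of one variable $f=\rho\circ u$, where $u$ is a
pseudoholomorphic disc. For the lower bound, one Cauchy--Schwarz inequality shows
that, near $\partial D$, a small correction of $F$ has curvature at most $-4$ on
every disc. For the upper bound, we take $u$ with $f_{\zeta\zeta}(0)=0$ and
inscribe a round disc in $\{f<0\}$.

The ingredients have well known sources. The maximum principle argument is that of
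L.~Ahlfors \cite{ah}; almost complex versions appear in \cite{ko,to}. For
integrable $J$, P.~Klembeck \cite{kl} and S.Y.~Cheng and S.T.~Yau \cite{ch-ya}
showed that the curvature of $F$ tends to that of the ball, and
Lemma~\ref{l:key} is a one variable form of their computation.
Lemmas~\ref{l:jet}, \ref{l:rough} and \ref{l:gauss} are standard facts involving
no sharp constant. They are credited and proved where they occur.

Section 1 fixes the notation. Theorem A is deduced from Theorem B in Section 2,
and Theorem B is proved in Section 3.

\section{Preliminaries}

We write $\zeta=x+iy$, $\Delta_\tau=\{|\zeta|<\tau\}$ and $\Delta=\Delta_1$. The
subscripts $x,y,\zeta,\bar\zeta$ denote partial derivatives. The constants $C$,
and those implied by $O(\cdot)$, never depend on the point, the vector or the disc
under consideration.

\subsection{Pseudoholomorphic discs}
The structure $J$ is smooth and $\dim M=2n$. A map $u$ from a plane domain to $M$
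is \emph{$J$-holomorphic} if $u_y=J(u)u_x$, or equivalently $u_x+J(u)u_y=0$. Such
maps are smooth by elliptic regularity. We use the existence theorem of
A.~Nijenhuis and W.~Woolf \cite{ni-wo} with one more derivative prescribed, as in
\cite[Proposition 1.1]{iv-ro}.

\begin{lem}\label{l:jet}
Let $J$ be defined near $0\in\C^n$, with $J(0)$ equal to the standard structure
$J_{st}$, and let $b>0$. There is $\tau>0$ such that, for $p$ near $0$ and
$|v|,|w|\le b$, some $J$-holomorphic map $u$ on $\Delta_\tau$ satisfies
$u(0)=p$, $u_x(0)=v$, $u_{xx}(0)=w$. These maps take values in a prescribed
neighborhood of $0$ and are uniformly bounded in $\mathcal C^3$.
\end{lem}

\begin{proof}
The map $\Phi(u)=\big(u_x+J(u)u_y,\,u(0),\,u_x(0),\,u_{xx}(0)\big)$ is
$\mathcal C^1$ from a small ball $\mathcal U$ about $0$ in
$\mathcal C^{3,1/2}(\overline\Delta,\C^n)$ to
$\mathcal C^{2,1/2}(\overline\Delta,\C^n)\times(\C^n)^3$. Its differential at $0$
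is $h\mapsto(2h_{\bar\zeta},h(0),h_x(0),h_{xx}(0))$. This has a bounded right
inverse: solve for the first component with the Cauchy--Green operator, which is
a bounded right inverse $\mathcal C^{2,1/2}\to\mathcal C^{3,1/2}$ of
$\partial/\partial\bar\zeta$ \cite[Chapter I]{ve}, and add a holomorphic
polynomial of degree at most two. By the implicit function theorem
$\Phi(\mathcal U)$ contains a neighborhood of $\Phi(0)=0$. For $\tau$ and $p$
small we can thus solve $\Phi(\tilde u)=(0,p,\tau v,\tau^2w)$ in $\mathcal U$, and
we put $u(\zeta)=\tilde u(\zeta/\tau)$.
\end{proof}

\subsection{Tangent and normal components}\label{ss:split}
For $q\in\partial D$, the complex tangent space $T^J_q\partial D$ is the kernel of
the complex linear form $\partial\rho(q,\cdot)$. Choose a complementary complex
line making with it an angle bounded below independently of $q$; any such choice
will do. This gives $v=v_t+v_n$ with $v_t\in T^J_q\partial D$. The normal
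component is measured by
$$|v_n|^2:=d_q\delta(v)^2+d_q\delta(Jv)^2,$$
where $\delta$ is extended across $\partial D$ as a signed distance. Thus $|v_n|$
is comparable to $\|v_n\|$, and equal to it for a Hermitian metric and the
orthogonal splitting. If $\|d_q\rho\|=1/2$, then $|v_n|=4|\partial\rho(q,v)|$.

We identify $T_pM$ with $T_{\pi(p)}M$, either in charts or by parallel transport.
All that matters is that the values of a smooth tensor at the two points then
differ by $O(\delta(p))$.

\subsection{The Levi form}\label{ss:levi}
For a real function $\varphi$, put $d^c_J\varphi=-d\varphi\circ J$ and
$\LL_J\varphi(p,v)=dd^c_J\varphi(p)(v,Jv)$. This quadratic form in $v$ is
$J$-invariant. The function is \emph{$J$-plurisubharmonic} if the form is
nonnegative, and \emph{strictly} so if it is positive definite. The domain $D$ is
\emph{strictly $J$-pseudoconvex} if $\LL_J\rho$ is positive definite on
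$T^J\partial D$.

If $u$ is $J$-holomorphic, then $u^*d^c_J\varphi=d^c(\varphi\circ u)$, whence
$4(\varphi\circ u)_\zz=\LL_J\varphi(u,u_x)$. With the abbreviation
$L:=\frac14\LL_J\rho$, the function $f=\rho\circ u$ therefore satisfies
\begin{equation}\label{e:f}
f_\zeta=\partial\rho(u,u_x),\qquad f_\zz=L(u,u_x).
\end{equation}

A defining function as in Theorem B always exists. Indeed
$$\LL_J(\phi\circ\rho)=\phi'(\rho)\LL_J\rho+4\phi''(\rho)|\partial\rho|^2,$$
so $(e^{k\rho}-1)/k$ is strictly $J$-plurisubharmonic near $\partial D$ for large
$k$. It suffices to compose it with a smooth convex nondecreasing function which
is the identity near $0$ and is constant on $(-\infty,-\eta]$, with $\eta>0$
small. These operations change neither $d\rho$ along $\partial D$ nor $\LL_J\rho$
on $T^J\partial D$, so they do not change $G$.

From now on $\rho$ is as in Theorem B. We fix $\varepsilon>0$ so small that
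$d\rho\ne0$ and $L$ is positive definite on the compact collar
$$W:=\{p\in\overline D:\ \rho(p)\ge-2\varepsilon\}.$$

\begin{rem}\label{r:norm}
Theorem A requires some normalization, since multiplying $\rho$ by a constant
changes $G$. In \cite{be} it is made during the proof, which ends with the
expression $|v_1|^2/4\delta^2+|v_2|^2/2\delta$ in coordinates where the boundary
is $\{-2\re z_1+|z_2|^2+\dots=0\}$ and $p=(\delta,0)$. This is our $G^2$.
\end{rem}

\subsection{The Kobayashi metric}
The number $K_{(D,J)}(p,v)$, written $K(p,v)$ for short, is the infimum of the
$t>0$ for which some $J$-holomorphic $u:\Delta\to D$ has $u(0)=p$ and
$u_x(0)=v/t$. Suppose that $u$ maps a round disc $\{|\zeta-c|<\sigma\}$ containing
$0$ into $D$. Composing with a M\"obius map, we get
\begin{equation}\label{e:round}
K(u(0),u_x(0))\le\frac{\sigma}{\sigma^2-|c|^2}.
\end{equation}

\section{From Theorem B to Theorem A}

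Let $q=\pi(p)$ and $\delta=\delta(p)$. Since $\|d_q\rho\|=1/2$, and since
$L^{1/2}$ is a norm depending smoothly on the point of $W$, we have
\begin{gather*}
|\rho(p)|=\tfrac{\delta}{2}\,(1+O(\delta)),\qquad
|\partial\rho(p,v)|=\tfrac14|v_n|+O(\delta\|v\|),\\
L(p,v)^{1/2}=L(q,v_t)^{1/2}+O(|v_n|+\delta\|v\|).
\end{gather*}
Consequently
\begin{align*}
\frac{|\partial\rho(p,v)|}{|\rho(p)|}&=\frac{|v_n|}{2\delta}+O(\|v\|),\\
\left(\frac{L(p,v)}{|\rho(p)|}\right)^{1/2}
&=\left(\frac{\LL_J\rho(q,v_t)}{2\delta}\right)^{1/2}
+O(\delta^{-1/2}|v_n|+\|v\|).
\end{align*}
The triangle inequality in the Euclidean plane gives
$F=G+O(\delta^{-1/2}|v_n|+\|v\|)$. As $|\rho|F=O(\|v\|)$, Theorem B gives
$K=F+O(\|v\|)$. Finally $|v_n|\le2\delta G$, and $\|v\|\le C\delta^{1/2}G$ by
strict pseudoconvexity. Hence $|K-G|\le C\delta^{1/2}G$, which for small $\delta$
is Theorem A. \qed

\section{Sharp estimates of the Kobayashi metric}

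This section contains the proof of Theorem B.

\subsection{A rough bound on one level set}
A disc may leave the collar $W$. The following bound, whose size is irrelevant,
takes care of this. Its proof is N.~Sibony's argument \cite{si} with E.~Chirka's
function $\log|z|+a|z|$; compare \cite{ga-su} and \cite[Lemma 1.4]{iv-ro}.

\begin{lem}\label{l:rough}
There is $C_0$ such that every $J$-holomorphic $u:\Delta\to D$ satisfies
$(1-|\zeta|^2)\,F(u,u_x)\le C_0$ at the points $\zeta$ where
$\rho(u(\zeta))=-\varepsilon$.
\end{lem}

\begin{proof}
After an automorphism of $\Delta$ we may suppose that $\zeta=0$, and it suffices
to bound $\|u_x(0)\|$. The point $p=u(0)$ is the center of a chart $z$ from an
open subset of $W\cap D$ onto the unit ball $\B$, in which $J(0)=J_{st}$. Since
$\{\rho=-\varepsilon\}$ is compact, these charts can be obtained from finitely
many by affine changes that are bounded together with their inverses. The
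constants below are then independent of $p$.

From $J=J_{st}+O(|z|)$ and $dJ=O(1)$ we get, for any function $\varphi$,
$$\LL_J\varphi(z,v)=\LL_{J_{st}}\varphi(z,v)
+O\big(|z|\,|\nabla^2\varphi|+|\nabla\varphi|\big)|v|^2.$$
For $J_{st}$, the Levi form of $\log|z|$ is nonnegative and that of $|z|$ is at
least $|v|^2/|z|$. So, for a large constant $a$ and $z\neq0$,
$$\LL_J(\log|z|+a|z|)(z,v)\ge\Big(\frac{a-C}{|z|}-Ca\Big)|v|^2\ge-Ca|v|^2.$$
Fix $\chi\in\mathcal C^\infty_c(\B,[0,1])$ equal to $1$ near $0$. For a large
constant $b$, the function
$$\psi=\chi(z)\,(\log|z|+a|z|)+b\rho$$
is $J$-plurisubharmonic on $D\setminus\{p\}$, tends to $-\infty$ at $p$, and is at
most $a$. We may assume $u_x(0)\neq0$. Then $\psi\circ u-\log|\zeta|$ is
subharmonic on $\Delta\setminus\{0\}$ and tends to
$\log|(z\circ u)_x(0)|-b\varepsilon$ at $0$. It is therefore subharmonic on
$\Delta$, and the maximum principle gives
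$|(z\circ u)_x(0)|\le e^{a+b\varepsilon}$.
\end{proof}

\subsection{Curvature along a disc}
For a $J$-holomorphic $u:\Delta\to D$ we set, in accordance with \eqref{e:f},
$$f=\rho\circ u<0,\qquad \mu=f_\zz=L(u,u_x),\qquad
\lambda=\big({-\log(-f)}\big)_\zz=\frac{|f_\zeta|^2-f\mu}{f^2}=F(u,u_x)^2.$$
The next two lemmas concern the points where $u\in W$ and $u_x\ne0$, so that
$\mu,\lambda>0$. The first is the familiar upper bound for the Gauss curvature of
pseudoholomorphic curves, which goes back to M.~Gromov \cite{gr}.

\begin{lem}\label{l:gauss}
There is $\kappa\ge0$, independent of $u$, such that
$(\log\mu)_\zz\ge-\kappa\mu$.
\end{lem}

\begin{proof}
Regard $L$ as a $J$-invariant Riemannian metric near $W$, with Levi-Civita
connection $\nabla$ and sectional curvature $\sec$. Locally $u$ is an immersion
with induced metric $\mu|d\zeta|^2$, whose Gauss curvature is
$-2(\log\mu)_\zz/\mu$. Let $(S_{jk})$ be its second fundamental form in the
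orthonormal frame $u_x/\sqrt\mu$, $u_y/\sqrt\mu$. The relations $u_y=Ju_x$,
$u_x=-Ju_y$ and $\nabla_xu_y=\nabla_yu_x$ give
$$\nabla_xu_x+\nabla_yu_y=(\nabla_{u_y}J)u_x-(\nabla_{u_x}J)u_y.$$
Taking normal parts, we find $|S_{11}+S_{22}|\le2|\nabla J|$. By the Gauss
equation the curvature of the induced metric is
$$\sec(u_x,u_y)+\langle S_{11},S_{22}\rangle-|S_{12}|^2
\le\sec(u_x,u_y)+\tfrac14|S_{11}+S_{22}|^2
\le\sec(u_x,u_y)+|\nabla J|^2,$$
and the right hand side is bounded because $W$ is compact.
\end{proof}

The sharp constant comes from the following computation in one variable.

\begin{lem}\label{l:key}
We have $(\log\lambda)_\zz\ge2\lambda-\kappa\mu$.
\end{lem}

\begin{proof}
Put $N=|f_\zeta|^2-f\mu$. Since $\log\lambda=\log N-2\log(-f)$, we have
$(\log\lambda)_\zz=(\log N)_\zz+2\lambda$. Two terms cancel at each
differentiation of $N$, leaving
$$N_\zeta=f_{\zeta\zeta}f_{\bar\zeta}+|f|\mu_\zeta,\qquad
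N_\zz=|f_{\zeta\zeta}|^2+|f|\mu_\zz .$$
By the Cauchy--Schwarz inequality,
$|N_\zeta|^2\le N\big(|f_{\zeta\zeta}|^2+|f|\,|\mu_\zeta|^2/\mu\big)$. Hence
$$(\log N)_\zz=\frac1N\Big(N_\zz-\frac{|N_\zeta|^2}{N}\Big)
\ge\frac{|f|}{N}\Big(\mu_\zz-\frac{|\mu_\zeta|^2}{\mu}\Big)
=\frac{|f|\mu}{N}\,(\log\mu)_\zz\ge-\kappa\mu,$$
where the last step uses Lemma~\ref{l:gauss} and $0<|f|\mu\le N$.
\end{proof}

\subsection{Lower estimate}
Fix $A\ge\kappa$ so large that $e^{-A\varepsilon}C_0^2\le1$. Let $u:\Delta\to D$
be $J$-holomorphic, with $p=u(0)$ and $\rho(p)\ge-\varepsilon$. We claim that
\begin{equation}\label{e:claim}
e^{A\rho(p)}F(p,u_x(0))^2\le1 .
\end{equation}
Replacing $u$ by $u(t\zeta)$ and letting $t\uparrow1$, we may assume that $u$ maps
a neighborhood of $\overline\Delta$ into $D$. The function
$$h=(1-|\zeta|^2)^2\,e^{Af}\lambda$$
is then continuous on the compact set
$X=\{\zeta\in\overline\Delta: f(\zeta)\ge-\varepsilon\}$, and \eqref{e:claim}
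says that $h(0)\le1$.

Suppose that the maximum of $h$ on $X$, attained at $\zeta_0$, exceeds $1$. Then
$|\zeta_0|<1$ and $u_x(\zeta_0)\ne0$. Moreover $f(\zeta_0)>-\varepsilon$, by
Lemma~\ref{l:rough} and the choice of $A$. So $\zeta_0$ is interior to $X$, and at
this point Lemma~\ref{l:key} gives
$$0\ge(\log h)_\zz\ge-\frac{2}{(1-|\zeta_0|^2)^2}+(A-\kappa)\mu+2\lambda .$$
Thus $(1-|\zeta_0|^2)^2\lambda(\zeta_0)\le1$. Since $f<0$, it follows that
$h(\zeta_0)\le1$, a contradiction. This proves \eqref{e:claim}, and by the
definition of $K$,
$$K(p,v)\ge e^{-A|\rho(p)|/2}\,F(p,v).$$

\subsection{Upper estimate}
We first choose a disc on which $\rho$ has no harmonic term of order two.

\begin{lem}\label{l:taylor}
There are $\tau,C_1>0$ such that, whenever $p\in W$ and $L(p,v)=1$, some
$J$-holomorphic $u:\Delta_\tau\to M$ with $u(0)=p$, $u_x(0)=v$ satisfies
$$\rho(u(\zeta))\le\rho(p)+2\re\big(\partial\rho(p,v)\,\zeta\big)
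+(1+C_1|\zeta|)\,|\zeta|^2,\qquad\zeta\in\Delta_\tau .$$
\end{lem}

\begin{proof}
By compactness it suffices to treat $p$ near a given point of $W$, in a chart as
in Lemma~\ref{l:jet}. For the disc $u$ of that lemma and $f=\rho\circ u$, formula
\eqref{e:f} gives $f_\zeta(0)=\partial\rho(p,v)$ and $f_\zz(0)=1$. Applying
$\partial_x=\partial_\zeta+\partial_{\bar\zeta}$ to
$f_\zeta=\partial\rho(u,u_x)$, we get
$$f_{\zeta\zeta}(0)+1=\partial\rho(p,w)
+\frac{d}{dt}\Big|_{t=0}\partial\rho(p+tv,v).$$
The last term is bounded and does not involve $w$, and the complex linear form
$\partial\rho(p,\cdot)$ has norm bounded below. So a bounded choice of $w$ makes
$f_{\zeta\zeta}(0)=0$. As $f$ is uniformly bounded in $\mathcal C^3$, Taylor's
formula gives the inequality.
\end{proof}

Let $p\in D\cap W$ with $r:=|\rho(p)|\le\tau^2/4$. By homogeneity we may assume
$L(p,v)=1$, and we take $u$ from Lemma~\ref{l:taylor}. Put
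$$a=\partial\rho(p,v),\quad R=(|a|^2+r)^{1/2}=rF(p,v),\quad
B=\max(3C_1,4/\tau),\quad m=1+BR.$$
The set
$$\Omega=\{\zeta\in\C:\ -r+2\re(a\zeta)+m|\zeta|^2<0\}$$
is the round disc with center $c=-\bar a/m$ and radius
$\sigma=(|a|^2+mr)^{1/2}/m$, and it contains $0$. Since $m\ge\max(1,BR)$, its
points satisfy
$$|\zeta|<|c|+\sigma\le\frac{2R}{m}+\sqrt r\le\min(3R,\tau).$$
Hence $u$ is defined on $\Omega$, and $1+C_1|\zeta|\le m$ there. By
Lemma~\ref{l:taylor}, $\rho\circ u<0$ on $\Omega$, that is, $u(\Omega)\subset D$.
Now $\sigma^2-|c|^2=r/m$, so \eqref{e:round} gives
$$K(p,v)\le\frac{(|a|^2+mr)^{1/2}}{r}
=\big(F(p,v)^2+BF(p,v)\big)^{1/2}\le F(p,v)+\frac B2 .$$
For general $v$ the last term becomes $\frac B2L(p,v)^{1/2}\le C\|v\|$. This
completes the proof of Theorem B, and with it that of Theorem A. \qed

\begin{thebibliography}{99}

\bibitem{ah} L.V.~Ahlfors, \emph{An extension of Schwarz's lemma},
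Trans. Amer. Math. Soc. 43 (1938), 359--364.

\bibitem{ba-bo} Z.M.~Balogh, M.~Bonk, \emph{Gromov hyperbolicity and the Kobayashi
metric on strictly pseudoconvex domains}, Comment. Math. Helv. 75 (2000), 504--533.

\bibitem{be} F.~Bertrand, \emph{Sharp estimates of the Kobayashi metric and Gromov
hyperbolicity}, arXiv:0801.0505.

\bibitem{be-ga} F.~Bertrand, H.~Gaussier, \emph{Gromov hyperbolicity of strongly
pseudoconvex almost complex manifolds}, arXiv:1202.4985.

\bibitem{bl} L.~Blanc-Centi, \emph{On the Gromov hyperbolicity of the Kobayashi
metric on strictly pseudoconvex regions in the almost complex case},
arXiv:0803.1541.

\bibitem{ch-ya} S.Y.~Cheng, S.T.~Yau, \emph{On the existence of a complete
K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's
equation}, Comm. Pure Appl. Math. 33 (1980), 507--544.

\bibitem{fu} S.~Fu, \emph{Asymptotic expansions of invariant metrics of strictly
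pseudoconvex domains}, Canad. Math. Bull. 38 (1995), 196--206.

\bibitem{ga-su} H.~Gaussier, A.~Sukhov, \emph{Estimates of the Kobayashi--Royden
metric in almost complex manifolds}, Bull. Soc. Math. France 133 (2005), 259--273.

\bibitem{gra} I.~Graham, \emph{Boundary behavior of the Carath\'eodory and
Kobayashi metrics on strongly pseudoconvex domains in $\C^n$ with smooth boundary},
Trans. Amer. Math. Soc. 207 (1975), 219--240.

\bibitem{gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds},
Invent. Math. 82 (1985), 307--347.

\bibitem{iv-ro} S.~Ivashkovich, J.-P.~Rosay, \emph{Schwarz-type lemmas for
solutions of $\bar\partial$-inequalities and complete hyperbolicity of almost
complex manifolds}, Ann. Inst. Fourier 54 (2004), 2387--2435.

\bibitem{kl} P.~Klembeck, \emph{K\"ahler metrics of negative curvature, the
Bergmann metric near the boundary, and the Kobayashi metric on smooth bounded
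strictly pseudoconvex sets}, Indiana Univ. Math. J. 27 (1978), 275--282.

\bibitem{ko} S.~Kobayashi, \emph{Almost complex manifolds and hyperbolicity},
Results Math. 40 (2001), 246--256.

\bibitem{ma} D.~Ma, \emph{Sharp estimates of the Kobayashi metric near strongly
pseudoconvex points}, Contemp. Math. 137 (1992), 329--338.

\bibitem{ni-wo} A.~Nijenhuis, W.~Woolf, \emph{Some integration problems in
almost-complex and complex manifolds}, Ann. of Math. 77 (1963), 424--489.

\bibitem{ni-tr} N.~Nikolov, M.~Trybu{\l}a, \emph{Estimates for the squeezing
function near strictly pseudoconvex boundary points with applications},
arXiv:1808.07892.

\bibitem{si} N.~Sibony, \emph{A class of hyperbolic manifolds},
Ann. of Math. Stud. 100 (1981), 357--372.

\bibitem{to} V.~Tosatti, \emph{A general Schwarz lemma for almost-Hermitian
manifolds}, arXiv:0707.0527.

\bibitem{ve} I.N.~Vekua, \emph{Generalized analytic functions}, Pergamon Press,
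1962.

\end{thebibliography}
\end{document}
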